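\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\crp}{\mathrm{CrP}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\bd}{\mathrm{Bd}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\nn}{\mathfrak{N}}
\newcommand{\si}{\sigma}
\newcommand{\Ta}{\Theta}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\re}{\operatorname{Re}}

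\begin{document}

\title[The model of the cubic connectedness locus]{The model of the cubic connectedness locus: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37F10, 37F25}
\keywords{Complex dynamics; laminations; critical portraits; connectedness locus}

\begin{abstract}
Blokh, Oversteegen, Timorin and Wang mapped the cubic connectedness locus continuously onto a quotient of the space of critical portraits. One fiber of their map consists of the tuning classes of polynomials with a neutral fixed point. Every other fiber is a single tuning class and is connected. We give a shorter proof of this theorem. Connectedness is derived from the maximum principle rather than from straightening theorems and puzzle rigidity. The neutral fixed points come from limits of parameter rays rather than from pinching.
\end{abstract}

\maketitle
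\tableofcontents

\section{Introduction}

The basic notions of polynomial dynamics (the Julia set $J_f$, external rays $R_f(\theta)$ and their impressions) are taken for granted; see \cite{mil}.

Let $\poly_3$ be the space of monic centered cubic polynomials, and let $\Cc_3$ consist of those with connected Julia set. In degree two, Thurston \cite{thu} used laminations to model the connectedness locus. The global study of $\poly_3$ began with Branner and Hubbard \cite{bh88}. Goldberg \cite{gol} and Kiwi \cite{kiw05} approached $\Cc_3$ from outside by means of critical portraits, and Inou and Kiwi \cite{ik} studied the analogs of baby Mandelbrot sets. A model of all of $\Cc_3$, in which such sets become points, was proposed by Blokh, Oversteegen and Timorin \cite{bot} and completed in their paper with Wang \cite{botw}. For later work on spaces of cubic laminations see \cite{bot26}. Our aim is a simpler proof of the main theorem of \cite{botw}, which we now state.

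Identify the unit circle $\uc$ with $\mathbb R/\mathbb Z$ and put $\si(\theta)=3\theta$. Distinct chords \emph{cross} if they meet in the open disk. Two families of chords are \emph{compatible} if no chord of one crosses a chord of the other. A nondegenerate chord $\ol{ab}$ is \emph{critical} if $\si(a)=\si(b)$. A \emph{(critical) portrait} is an unordered pair of distinct non-crossing critical chords. Portraits form a compact M\"obius band $\crp$.

\begin{dfn}[The lamination of a polynomial]
For $f\in\Cc_3$, take the smallest closed equivalence relation on the closed disk that has convex classes and identifies any two angles whose impressions meet. Its restriction to $\uc$ is denoted by $\sim_f$. The edges of the convex hulls of the $\sim_f$-classes form the family $\lam_f$. We call $\sim_f$ \emph{trivial} if all its classes are points or if it has only one class.
\end{dfn}

\begin{dfn}[T-classes]
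If $\sim_f$ and $\sim_g$ are nontrivial and $\sim_g$ contains $\sim_f$, then $g$ \emph{tunes} $f$. The classes of the equivalence relation generated by tuning are \emph{T-classes}. The polynomials with trivial $\sim_f$ form one more T-class. A map defined on $\Cc_3$ is \emph{T-stable} if it is constant on each T-class and on the set of polynomials with a non-repelling fixed point.
\end{dfn}

Let $\ff_3$ be the union of the T-classes that contain a polynomial with a non-repelling fixed point. Call $P\in\Cc_3\sm\ff_3$ \emph{minimal} if $\sim_P$ contains no smaller nontrivial relation $\sim_Q$, and let $\Fc_P$ be the family of polynomials that tune $P$. For $\mathcal T\subset\Cc_3$, let $\crp(\mathcal T)$ be the set of portraits compatible with $\lam_f$ for some $f\in\mathcal T$ with nontrivial $\sim_f$.

\begin{thmM}[\cite{botw}]
There is an upper semicontinuous partition $X_3$ of $\crp$, defined without reference to polynomials, with the following properties.
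\begin{enumerate}
\item The family $\ff_3$ and the families $\Fc_P$ with $P$ minimal partition $\Cc_3$. For each of these families $\mathcal T$, the set $\crp(\mathcal T)$ lies in exactly one element of $X_3$. Sending $\mathcal T$ to this element defines a continuous surjection $\eta_3:\Cc_3\to X_3$ whose fibers are precisely these families.
\item The fiber $\ff_3$ contains $z\mapsto z^3$. It equals the union of the T-classes that contain a polynomial with a neutral fixed point.
\item All other fibers are connected.
\item The map $\eta_3$ is T-stable, and every T-stable map factors through it.
\end{enumerate}
\end{thmM}

\begin{remark}
As in \cite[Section 8]{botw}, the values of $\eta_3$ are elements of $X_3$. We will see that $P\notin\ff_3$ is minimal exactly when $\sim_P$ is generated by a minimal lamination $\lam$, and that $\eta_3(P)$ is then the set of all portraits compatible with $\lam$. Thus $X_3$ and $\eta_3$ are the objects constructed in \cite{botw}.
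\end{remark}

Our proof departs from that of \cite{botw} in three places.

\emph{Connectedness.} In \cite{botw}, claim (3) is split into cases that rest on the rigidity theorem of Kozlovski and van Strien \cite{kvs} and on the tuning theorems of Shen and Wang \cite{sw} and of Wang \cite{wan}. We treat all fibers at once. By the maximum principle, every nonempty open and closed part of a fiber can be approached from the shift locus. The points that can be so approached form a connected set, as one sees by sliding critical chords. This requires two classical facts not used in \cite{botw}: Goldberg's coordinates in the shift locus, and the uniqueness of a Misiurewicz polynomial with a given portrait.

\emph{Neutral fixed points.} For claim (2), \cite{botw} uses pinching deformations \cite{ct}, the structure of Hausdorff limits of rays \cite{pz}, and the description of the slice $\mathrm{Per}_1(1)$ in \cite{roe,zha}. We replace all of these by a limit along a parameter ray, controlled by a local computation.

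\emph{Combinatorics.} One observation on invariant polygons (Lemma \ref{l:strong}) replaces the analysis of flower-like sets and their limits.

Several ingredients are borrowed. Minimal laminations, Lemma \ref{l:min} and the scheme of the continuity proof come from \cite{bot,botw}. Weak portraits and the definition of $X_3$ through friends come, with a small change, from \cite{bot}, and Lemma \ref{l:discrete} sharpens a lemma of that paper. The polygons of Lemma \ref{l:strong} are the rotation sets of Goldberg and Milnor \cite{gm}. Our use of the maximum principle is modeled on Rossi's local maximum principle \cite{ros} and on the description of the Shilov boundary of the connectedness locus by Dujardin and Favre \cite{df}. No statement of \cite{bot} or \cite{botw} is assumed. The results we quote are stated in Section \ref{s:lam}, in Theorem \ref{t:shift}, and at the start of Section \ref{s:main}.

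\section{Laminations and external rays}\label{s:lam}

The \emph{holes} of a closed set $A\subset\uc$, or of its convex hull $\ch(A)$, are the components of $\uc\sm A$. The chords joining their ends are the \emph{edges}. A chord or a portrait is \emph{rational}, \emph{periodic} or \emph{strictly preperiodic} if all its endpoints are. The \emph{length} of a chord is that of the shorter arc with the same ends. For a critical chord $c$, let $I(c)$ be the open arc of length $1/3$ that it cuts off. We often use the fact that a closed set mapped bijectively onto itself by a power of $\si$ is finite \cite[Lemma 18.8]{mil}.

\subsection{Invariant laminations}

\begin{dfn}[Laminations, \cite{bmov}]
A \emph{prelamination} is a family of pairwise non-crossing nondegenerate chords, called \emph{leaves}, such that:
\begin{enumerate}
\item the image of a leaf is a leaf or a point;
\item every leaf is the image of a leaf;
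\item every non-critical leaf is one of three pairwise disjoint leaves with the same image.
\end{enumerate}
It is a \emph{lamination} if it contains all nondegenerate limits of its leaves. The \emph{gaps} are the closures of the components of the open disk minus the leaves. The points of a gap that lie in $\uc$ are its \emph{vertices}, and a gap is \emph{finite} if it has finitely many vertices. We put $\si(G)=\ch(\si(G\cap\uc))$, and call $G$ \emph{invariant} if $\si(G)=G$.
\end{dfn}

\begin{thm}[{\cite[Theorems 3.2, 3.21, Corollary 3.20]{bmov}}]\label{t:bmov}
The closure of a prelamination is a lamination, and the space of laminations is compact. The image of a gap $G$ is a gap, a leaf or a point. In the first case, $\si$ extended linearly over the edges maps $\bd(G)$ onto $\bd(\si(G))$ as a monotone map followed by an orientation preserving covering.
\end{thm}

In the first case the degree of $\si$ on $G$ is $3-\sum\lfloor 3|H|\rfloor$, the sum being over the holes $H$. A hole shorter than $1/3$ maps onto a hole three times as long. Hence an invariant gap of a nonempty lamination has a hole of length at least $1/3$, and its degree is one or two. In degree two this hole is unique and shorter than $2/3$. Its edge is called the \emph{major}, and every edge is eventually mapped to it. Similarly, every leaf has an iterated image of length at least $1/4$, so a limit of nonempty laminations is nonempty.

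The union of two compatible laminations is a lamination. We write $\crp(\lam)$ for the set of portraits compatible with $\lam$ and call them the portraits \emph{of} $\lam$. It is a standard fact that $\crp(\lam)$ is never empty (see \cite{bopt20}).

\subsection{Critical portraits}

A portrait $\Ta$ cuts the disk into three parts, whose closures we call \emph{regions}. On the points of $\uc$ in one region, $\si$ is onto $\uc$, weakly preserves circular order, and identifies only endpoints of $\Ta$. A \emph{$\Ta$-leaf} is a chord none of whose iterated images, itself included, crosses $\Ta$.

Make the arcs of $\uc\sm\Ta$ half-open, all on the same side. Then $\si$ has three order preserving inverse branches $\tau_1,\tau_2,\tau_3$, one into each region. Their composition along a word $w$ is denoted by $\tau_w$.

\begin{lem}\label{l:por}
Let $\Ta$ be a portrait.
\begin{enumerate}
\item Two crossing chords compatible with $\Ta$ lie in one region. Their images cross or share an endpoint.
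\item Let $\Ta\in\crp(\lam)$. If a chord $\ell$ is disjoint from $\Ta$ and $\si(\ell)\in\lam$, then $\ell\in\lam$.
\item Let $E$ be a family of non-crossing chords that contains the nondegenerate images of its members. Suppose that each member is a chord of $\Ta$ or has both endpoints in one set $\tau_j(\uc)$. Then the chords $\tau_w(\ell)$, $\ell\in E$, form a prelamination compatible with $\Ta$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from the weak preservation of order. In (2), three disjoint pullbacks of $\si(\ell)$ use all six preimages of its endpoints. The one that starts at a given endpoint of $\ell$ lies in the region of $\ell$, so it equals $\ell$.

Claim (3) is Thurston's pullback construction. Put $E_0=E$ and $E_{n+1}=(E\cap\Ta)\cup\bigcup_j\tau_j(E_n)$. By induction these families increase and contain no crossings. The three chords $\tau_j(\ell)$ are always pairwise disjoint.
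\end{proof}

\subsection{Laminations of polynomials}

A \emph{cut} of $f$ is a nondegenerate rational chord whose two rays are smooth and land together.

\begin{thm}[\cite{bco}]\label{t:bco}
Let $f\in\Cc_3$.
\begin{enumerate}
\item The map $\si$ takes each $\sim_f$-class $C$ onto a class. If $(a,b)$ is a hole of $C$ and $\si(C)$ is not a point, then $(\si(a),\si(b))$ is a hole of $\si(C)$.
\item The union of the impressions of the angles in a class is connected. For a finite periodic class, and hence for its iterated preimages, it is a point.
\item If $f$ has a parabolic cycle or infinitely many periodic cuts, then $\uc$ is not a single class.
\item The boundary of an attracting domain is not collapsed in $\uc/{\sim_f}$. In particular, if $f$ has an attracting fixed point and $\sim_f$ is nontrivial, then $\lam_f$ has an invariant gap of degree two.
\item If uncountably many classes have more than one point, then $f$ has infinitely many periodic cuts.
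\end{enumerate}
\end{thm}

For (5), one wandering non-precritical class with more than one point suffices; see also \cite[Theorem 3.8]{bopt14}.

A lamination is \emph{proper} if every leaf with a periodic endpoint is periodic. By (1), exactly three holes of classes lie over a given hole, so $\lam_f$ is a lamination. It is proper, because a power of $\si$ that fixes one end of a hole must fix the other.

For a lamination $\lam$, write $x\approx_\lam x'$ if $x=x'$ or if a finite chain of leaves joins $x$ to $x'$. A \emph{Siegel gap} of $\approx_\lam$ is an infinite periodic gap, with return map of degree one, of the family of edges of $\approx_\lam$-classes.

\begin{thm}\label{t:kiwi}
Let $\lam$ be a proper lamination.
\begin{enumerate}
\item \cite[Theorem 4.9]{bmov} The relation $\approx_\lam$ is closed, its classes are finite and unlinked, and it has property (1) of Theorem \ref{t:bco}.
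\item \cite[Section 2]{bco} The return map of a Siegel gap is semiconjugate to an irrational rotation, and every edge of the gap is eventually mapped to a point.
\item \cite[Theorem 1]{kiw04} If $\approx_\lam$ has no Siegel gaps, then it equals $\sim_P$ for some $P\in\Cc_3$.
\end{enumerate}
\end{thm}

We denote any such polynomial by $P_\lam$.

\subsection{External rays}

Rays are parameterized by potential, and their uniform convergence refers to potentials in $(0,1]$. A rational angle is \emph{stable} for $f\in\Cc_3$ if the orbit of its landing point contains no critical or parabolic point.

\begin{thm}\label{t:rays}
Let $f\in\Cc_3$.
\begin{enumerate}
\item \cite[Section 18]{mil} Periodic rays land at repelling or parabolic periodic points. Each such point receives a finite positive number of rays, all periodic. At a fixed point of multiplier $e^{2\pi i/q}$, a ray of period $q$ lands along each repelling direction.
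\item \cite{dh}, \cite[Lemma B.1]{gm} Let $\theta$ be stable for $f$. For $g\in\poly_3$ near $f$, the ray $R_g(\theta)$ is smooth and lands at the holomorphic continuation of the landing point of $R_f(\theta)$. It tends uniformly to $R_f(\theta)$ as $g\to f$.
\item \cite[Lemma 3.9]{kiw01} A nondegenerate rational chord that is a limit of cuts of $f$ is a cut of $f$.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:lift}
Let $f_n\to f\in\Cc_3$, and let the rays $R_{f_n}(\theta)$ be smooth. If $R_{f_n}(\si^k\theta)\to R_f(\si^k\theta)$ uniformly and the last ray lands, then $R_{f_n}(\theta)\to R_f(\theta)$ uniformly.
\end{lem}

\begin{proof}
Above any fixed potential $t>0$ this is the continuity of B\"ottcher coordinates. For small $t$ and large $n$, the part of $R_{f_n}(\theta)$ below $t$ is a connected set with a small image under $f_n^k$. Hence it is small.
\end{proof}

\section{Minimal, basic, and perfect laminations}

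\subsection{Minimal laminations}

A nonempty lamination is \emph{minimal} if it contains no smaller nonempty lamination. It is \emph{perfect} if no leaf is isolated, and \emph{discrete} if every leaf is isolated. For $\ell\in\lam$, let $\Gc(\ell)$ be the set of leaves that share a nondegenerate iterated image with $\ell$.

\begin{lem}\label{l:min}
Every nonempty lamination contains a minimal one. A minimal lamination is perfect or discrete, and each set $\Gc(\ell)$ is dense in it.
\end{lem}

\begin{proof}
Existence follows from compactness and Zorn's lemma. Density holds because $\Gc(\ell)$ is a prelamination. If $\ell_n\to\ell$, then triples of disjoint pullbacks of $\ell_n$ accumulate on triples of pullbacks of $\ell$ with six distinct endpoints. It follows that the non-isolated leaves form a lamination. By minimality it is empty or contains every leaf.
\end{proof}

\begin{lem}\label{l:proper}
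Let $E$ be dense in a lamination $\lam$. Suppose that only finitely many leaves of $E$ have a periodic endpoint, and that these leaves are periodic. Then $\lam$ is proper.
\end{lem}

\begin{proof}
Let $\ol{xz}\in\lam\sm E$ and $\si^k(x)=x$. This leaf is a limit of leaves $\ell_n=\ol{x_nz_n}$ with, say, $x<x_n<z_n\le z$. As $\si^k(\ol{xz})$ crosses no $\ell_n$, we have $\si^k(z)\notin(x,z)$. For large $n$ the point $\si^k(x_n)$ lies in $(x_n,z_n)$. Since $\si^k(\ell_n)$ does not cross $\ell_n$, we get $\si^k(z_n)\in[x_n,z_n]$. Thus $\si^k(z)$ is $x$ or $z$. In the first case $\si^k(z_n)$ would be at $x$ or just before it. Hence $\si^k(z)=z$.
\end{proof}

\subsection{Basic laminations}

\begin{dfn}[Tame and basic laminations]
A nonempty proper lamination is \emph{tame} if all its isolated leaves are rational. It is \emph{basic} if it is minimal and has an invariant gap of degree two.
\end{dfn}

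For a critical chord $c$, let $\Pi(c)$ be the set of points of $\uc$ whose orbits avoid $I(c)$. These sets are studied in \cite{bopt16}. We prove the little that we need.

\begin{lem}\label{l:pi}
There is a Cantor set $\Pi'(c)\subset\Pi(c)$ with the following properties.
\begin{enumerate}
\item The orbit of each point of $\Pi(c)\sm\Pi'(c)$ contains an endpoint of $c$. There are no such points unless $c$ has a periodic endpoint.
\item An invariant gap of degree two that is disjoint from $I(c)$ contains $\Pi'(c)$.
\item Some basic lamination is compatible with $c$ and has a gap containing $\Pi'(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be the circle map that equals $\si$ off $I(c)$ and is constant on $\ol{I(c)}$. It is weakly increasing of degree two, so a monotone map $\psi$ semiconjugates it to doubling. The map $s$ takes each fiber of $\psi$ onto a fiber. A nondegenerate fiber is tripled in length until it becomes the fiber $H\supset I(c)$. Let $\Pi'(c)$ be the complement of the interiors of the fibers, that is, the closure of the union of the one-point fibers. Let $M$ be the chord joining the ends of $H$.

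(1) If $H=\ol{I(c)}$, then $M=c$ and $\Pi(c)=\Pi'(c)$. Here $c$ has no periodic endpoint, since all images of $H$ are one-point fibers. Otherwise $H$ is periodic. Its return map is monotone, fixes the ends of $H$, is expanding off $I(c)$, and has no other fixed points off $I(c)$. So an orbit that starts inside $H$ and avoids $I(c)$ must land on an end of $H$. This is possible only if that end is one endpoint of $c$ and the orbit passes through the other.

(2) Take a vertex $x$ outside the orbit of $\si(c)$. Its iterated $s$-preimages are vertices, and their $\psi$-images are dense. So the gap meets every fiber.

(3) Let $y$ be a critical chord whose endpoints are irrational one-point fibers. Take the branches $\tau_j$ of $\{c,y\}$. If $M\ne c$ and $M$ touches $c$, choose the half-open arcs so that both ends of $M$ lie in one set $\tau_j(\uc)$. Apply Lemma \ref{l:por}(3) to the orbit of $M$. The only resulting leaves with a periodic endpoint are those in the cycle of $M$, if $M$ is periodic. By Lemma \ref{l:proper} the closure is proper. Each $\tau_j$ maps fibers into fibers, so no leaf separates two points of $\Pi'(c)$. Hence any minimal sublamination has an invariant gap of degree two containing $\Pi'(c)$.
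\end{proof}

\begin{lem}\label{l:real}
If $\lam$ is tame or basic, then $P_\lam$ exists. If a tame lamination $\lam$ is compatible with a tame or basic lamination $\lam'$, then $P_\lam$ and $P_{\lam'}$ lie in one T-class.
\end{lem}

\begin{proof}
It suffices to realize every lamination $\mathcal U=\mathcal T\cup\Qc$ with $\mathcal T$ tame or empty and $\Qc$ basic or empty, because $P_{\lam\cup\lam'}$ tunes both $P_\lam$ and $P_{\lam'}$. Such $\mathcal U$ is proper. Suppose that $\approx_{\mathcal U}$ has a cycle of Siegel gaps. Their vertices are irrational.

Let $\ell\in\mathcal U$ lie in the class of an edge of one of these gaps. An iterate of $\si$ maps this class to a single vertex $v$ of a gap in the cycle. If $\ell$ were not isolated, the images of nearby leaves would cut $v$ off from that gap. So $\ell$ is isolated and irrational, and hence belongs to $\Qc$. By Lemma \ref{l:min}, an image of $\ell$ is an edge of the degree two gap $U$ of $\Qc$.

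The infinite orbit of $v$ therefore lies in $U$, and so $U$ contains a gap $S$ of the cycle. The ends of each edge of $S$ are joined by a chain of leaves of $\Qc$. Thus every vertex of $U$ is equivalent to a vertex of $S$ and is irrational. But an invariant gap of degree two has periodic vertices. So there are no Siegel gaps, and Theorem \ref{t:kiwi} applies.
\end{proof}

\subsection{Perfect laminations}

Let $\lam$ be perfect and proper, hence tame. A chord that crosses one leaf crosses uncountably many, and only finitely many leaves end at a given point. So the relation ``$\ol{xx'}$ crosses no leaf'' is transitive on $\uc$. We call its classes \emph{cells}; compare \cite[Lemma 3.13]{gao}. A cell is a point, the pair of ends of a leaf, or the vertex set of a gap. By Theorem \ref{t:bmov}, $\si$ maps cells into cells, and infinite cells onto infinite cells. There are no three disjoint critical chords, so $\si$ is injective on all but at most two cells.

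\begin{lem}\label{l:perf}
Let $\lam$ be perfect, proper and minimal.
\begin{enumerate}
\item It has infinitely many periodic leaves, and all but finitely many of them have their ends in finite cells.
\item If $\Ta\in\crp(\lam)$, then no $\Ta$-leaf crosses a leaf of $\lam$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is Theorem \ref{t:bco}(5) for $P_\lam$. Every cycle of infinite cells includes a cell on which $\si$ is not injective, so there are finitely many infinite periodic cells. Each has finitely many edges of length at least $1/4$, and every cycle of leaves includes a leaf that long.

(2) Suppose that a $\Ta$-leaf $\ell$ crosses a leaf. Let $m$ be any of the infinitely many periodic leaves whose endpoints avoid the orbits of the endpoints of $\ell$ and $\Ta$. Then $\ell$ crosses some $m'\in\Gc(m)$. By Lemma \ref{l:por}(1), $\si^n(\ell)$ and $\si^n(m')$ cross and lie in one region for all $n$. So the sequence of regions visited by $\ell$ is eventually periodic, say with period $k$, and an image of each $m$ follows the same $k$-periodic sequence. On the endpoints of these images, $\si^k$ preserves circular order. They therefore all have the same period under $\si^k$. This is impossible, as there are infinitely many of them.
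\end{proof}

\section{Two types of critical portraits}

A \emph{short arc} of $\Ta=\{c,y\}$ is a component of $\uc\sm\Ta$ of length $1/3$. The short arcs are $I(c)$, $I(y)$, and a third arc if $c$ touches $y$.

\begin{dfn}[Weak and strong portraits]
A portrait is \emph{weak} if the orbit of one of its chords $y$ avoids a short arc other than $I(y)$. Otherwise it is \emph{strong}.
\end{dfn}

Weak portraits form a closed set. The definition is that of \cite{bot}, except that we allow the third arc. For a region $D$, let $A(D)$ be the set of points of $\uc$ whose orbits stay in $D$.

\begin{lem}\label{l:strong}
Let $\Ta$ be strong. The three sets $A(D)$ are nonempty, finite, disjoint from each other and from $\Ta$, and $\si$ permutes the points of each. One of them contains no fixed angle. If $\lam$ is nonempty and compatible with $\Ta$, and $A=A(D)$, then:
\begin{enumerate}
\item a leaf that meets $\ch(A)$ has both ends in $A$;
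\item the vertices of any invariant gap lie in one of the three sets;
\item either some diagonal of $\ch(A)$ is a leaf, or all edges of $A$ are leaves.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\si(D\cap\uc)=\uc$, the compact set $A$ is nonempty and $\si(A)=A$. The orbit of each chord of $\Ta$ enters the short arc of the other, so it leaves both regions adjacent to that chord. Hence $A$ contains no endpoint of $\Ta$. Thus the three sets are disjoint, and $\si$ is injective on $A$, so $A$ is finite. Only two angles are fixed.

(1) Such a leaf lies in $D$. By Lemma \ref{l:por}(1) its image again meets $\ch(A)$. So its whole orbit lies in $D$.

(2) An invariant gap $G$ that contains no chord of $\Ta$ lies in a region, and we are done. Suppose that $y\subset G$. The orbit of $y$ enters $I(c)$, so $G$ has vertices on both sides of $c$, and $c\subset G$. Now $G$ contains the orbits of both chords, and so it meets every short arc. Then all its holes are shorter than $1/3$, which is impossible.

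(3) Otherwise, by (1), $\ch(A)$ lies in a gap $G$ and has an edge that meets the interior of $G$. Then $G$ is invariant, and (2) gives $G=\ch(A)$, a contradiction.
\end{proof}

\begin{lem}\label{l:unique}
Let $\Ta$ be strong. Every minimal lamination compatible with $\Ta$ is tame and has a periodic leaf. At most one of these laminations is perfect.
\end{lem}

\begin{proof}
Fix $A=A(D)$ without fixed angles, so that $|A|\ge2$. Let $\lam$ be minimal and compatible with $\Ta$. By Lemma \ref{l:strong}(3) it has a leaf $m$ with ends in $A$. A leaf of $\Gc(m)$ with a periodic endpoint meets $A$, so it has both ends in $A$. By Lemmas \ref{l:min} and \ref{l:proper}, $\lam$ is tame.

Let $\lam$ be perfect, and fix a hole $(a,b)$ of $A$. A diagonal leaf of $\ch(A)$ would be isolated, so $e=\ol{ab}$ is a leaf. It is a limit of leaves $\ell_n$ with both ends in $(a,b)$. (If $|A|=2$, note that $\si$ interchanges the two sides of $e$.) By Lemma \ref{l:por}(2), for each word $w$ the chord $\tau_w(\ell_n)$ is a leaf for large $n$. Hence $e_w=\lim_n\tau_w(\ell_n)$ is a leaf. The chords $e_w$ include the cycle of $e$ and form a prelamination, so they are dense in $\lam$. They depend only on $\Ta$ and on $(a,b)$.
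\end{proof}

\begin{lem}\label{l:discrete}
A discrete proper minimal lamination $\lam$ with a periodic leaf has a portrait that is weak and strictly preperiodic.
\end{lem}

\begin{proof}
By Lemma \ref{l:min}, every leaf is eventually mapped to the given periodic leaf. So all leaves are rational, none is critical, and finitely many are periodic.

\emph{Moving a chord inside a gap.} Let $\{c,y\}\in\crp(\lam)$. Let $V$ be a gap that meets the interior of a region $D$, and suppose that $\si(V)$ is a gap. Then
\begin{equation}\label{e:onto}
\text{every vertex $v$ of $\si(V)$ has a preimage in $V\cap D$.}
\end{equation}
Indeed, $v$ has a preimage in $D$. If it is not in $V$, it lies behind an edge $\ol{ab}\subset D$ of $V$. Then $v$ lies in the closure of the hole $(\si(a),\si(b))$ of $\si(V)$, so $v$ is $\si(a)$ or $\si(b)$.

If $y\subset V$, apply \eqref{e:onto} to the two regions adjacent to $y$. For each vertex $v\ne\si(y)$ of $\si(V)$ we get a critical chord $y_v\subset V$ with image $v$ such that $\{c,y_v\}\in\crp(\lam)$.

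\emph{A strictly preperiodic portrait.} The chord $y$ is not a leaf, so it lies in a gap $V$. If $V$ is finite, then $y$ is strictly preperiodic, because $\lam$ is proper. If $V$ is infinite, replace $y$ by $y_v$, where $v\neq\si(y)$ is a non-periodic endpoint of an edge of $\si(V)$. Then treat $c$ in the same way. If the resulting portrait $\Ta=\{c,y\}$ is weak, we are done.

\emph{Making it weak.} Let $\Ta$ be strong. Take $A=A(D)$ with $|A|\ge2$, and name the chords so that $D$ is disjoint from $I(c)$. Since $\lam$ is discrete, for each hole $(a,b)$ of $A$ there is a unique gap that contains $\ol{ab}$ and has a vertex in $(a,b)$. Call these gaps \emph{petals}. The petal of $(a,b)$ has a vertex in $(a,b)\cap D$, so its image is the petal of $(\si(a),\si(b))$. Thus $\si$ permutes the petals.

The vertices of the petals form an invariant set larger than $A$, so they do not all lie in $D$. Hence some petal contains a chord of $\Ta$. The orbit of this chord enters the short arc of the other one. So there are vertices of petals on both sides of the other chord. As every petal meets $A$, the other chord also lies in a petal.

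Let $V$ be the petal containing $y$, and take $v\in A\cap\si(V)$. The chord $y_v$ has a strictly preperiodic endpoint $x\in V\cap\Pi(c)$. Using \eqref{e:onto}, pull $x$ back within $D$ along the cycle of $V$ to a vertex $v'$ of $\si(V)$. Then $v'$ is strictly preperiodic and lies in $\Pi(c)$. (Neither $v$ nor $v'$ equals $\si(y)$, since $\Ta$ is strong.) The portrait $\{c,y_{v'}\}$ is as required.
\end{proof}

\section{Fibers and the model}

\begin{dfn}[Fibers of portraits, cf.\ \cite{bot}]
Two portraits are \emph{friends} if they are compatible with the same nonempty lamination. A portrait is \emph{central} if one of its friends has a weak friend. The \emph{fibers of portraits} are the set of all central portraits, and the sets of friends of non-central portraits. The collection of these fibers is denoted by $X_3$.
\end{dfn}

\begin{thm}\label{t:part}
The collection $X_3$ is an upper semicontinuous partition of $\crp$, and friends lie in the same fiber. Each non-central fiber equals $\crp(\lam)$ for a perfect proper minimal lamination $\lam$. Every nonempty lamination with a portrait in this fiber contains $\lam$.
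\end{thm}

\begin{proof}
Friendship is reflexive by Lemma \ref{l:por}(3) with $E=\Ta$, and closed by Theorem \ref{t:bmov}. Hence the set of central portraits is closed.

Suppose that $\Ta$ has no weak friend. By Lemmas \ref{l:unique} and \ref{l:discrete}, every minimal lamination compatible with $\Ta$ is proper and perfect, and there is only one, $\lam_\Ta$. So the set of friends of $\Ta$ is $\crp(\lam_\Ta)$.

Let $\Ta$ be non-central. Then the last paragraph applies to every friend $\Ta'$ of $\Ta$ and gives $\lam_{\Ta'}=\lam_\Ta$. Thus $\Ta'$ has the same friends as $\Ta$ and is non-central. It follows that the fibers are the classes of the closed equivalence relation ``both central, or friends''.
\end{proof}

In particular, $X_3$ is a locally connected metrizable continuum. We call the laminations $\lam$ of Theorem \ref{t:part} \emph{non-central}. All their portraits are strong.

\begin{dfn}[The model map]
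If $\sim_f$ is nontrivial, let $\eta_3(f)$ be the fiber containing $\crp(\lam_f)$. Otherwise, let $\eta_3(f)$ be the central fiber. For non-central $\lam$, let $F_\lam$ be the set of $f\in\Cc_3$ with $\eta_3(f)=\crp(\lam)$.
\end{dfn}

If $g$ tunes $f$, then $\lam_f\cup\lam_g$ is a lamination and has a portrait. So $\eta_3$ is constant on T-classes.

Let $\lam$ be non-central, and let $f\in\Cc_3$ and $\Ta\in\crp$ be arbitrary. Call a periodic leaf $m\in\lam$ \emph{generic} if the endpoints of all leaves in $\Gc(m)$
\begin{itemize}
\item lie in finite cells on which $\si$ is injective,
\item are stable for $f$, and
\item are not endpoints of $\Ta$.
\end{itemize}
Each condition excludes only finitely many periodic leaves. So generic leaves exist by Lemma \ref{l:perf}(1). If $f$ or $\Ta$ is not specified, the corresponding condition is dropped.

\begin{lem}\label{l:fiber}
For non-central $\lam$ and $f\in\Cc_3$, the following are equivalent:
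\begin{enumerate}
\item $f\in F_\lam$;
\item every leaf of $\lam$ is a limit of cuts of $f$;
\item every rational leaf of $\lam$ is a cut of $f$;
\item $f$ tunes $P_\lam$.
\end{enumerate}
In particular, $F_\lam$ is a T-class.
\end{lem}

\begin{proof}
Under (1) we have $\lam\subset\lam_f$, so every $\sim_f$-class lies in a cell of $\lam$. For generic $m$, the leaves of $\Gc(m)$ are then cuts by Theorem \ref{t:bco}(2). This gives (2), and (3) follows by Theorem \ref{t:rays}(3). Under (3), the closed relation $\sim_f$ contains $\approx_\lam$ and is nontrivial by Theorem \ref{t:bco}(3), which is (4). Finally, (4) makes $\lam\cup\lam_f$ a lamination, and this gives (1).
\end{proof}

\begin{lem}\label{l:rep}
Let $f\in F_\lam$. A periodic ray whose angle lies in a finite cell of $\lam$ lands at a repelling point. All fixed points of $f$ are repelling.
\end{lem}

\begin{proof}
Rational angles in different cells are separated by infinitely many cuts. Only finitely many rays land at each of their landing points, so the rays of one of these cuts separate the two points in the plane. The points are therefore distinct, and they do not lie on the boundary of one bounded Fatou domain. The boundary of a parabolic domain contains infinitely many iterated preimages of the parabolic point. Hence an angle landing at a parabolic point has an infinite cell.

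Take $\Ta\in\crp(\lam)$. As $\lam$ is perfect, Lemma \ref{l:strong}(3) shows that each set $A(D)$ lies in one cell. This cell is finite by Lemma \ref{l:strong}(2), and it equals $A(D)$ by Lemma \ref{l:strong}(1). By Lemma \ref{l:fiber}(3) its rays land at one point, which must be fixed. We get three distinct repelling fixed points.
\end{proof}

\begin{thm}\label{t:cont}
The map $\eta_3$ is continuous.
\end{thm}

\begin{proof}
Let $f_n\to f$ in $\Cc_3$.

Suppose first that $f\in F_\lam$, and take $m\in\lam$ generic for $f$. The sets of rational angles with a common landing point for $f_n$ have property (1) of Theorem \ref{t:bco}. So their edges form a prelamination. Let $\mathcal R_n$ be its closure, and choose $\Ta_n\in\crp(\mathcal R_n)$. By stability, each $\ell\in\Gc(m)$ is, for large $n$, a cut of $f_n$ with a non-critical landing point. Then $\mathcal R_n$ is nonempty and $\Ta_n$ does not cross $\ell$. Hence the portraits $\Ta_n$ accumulate only in $\crp(\lam)$, and they are eventually non-central. The minimal lamination of $\Ta_n$ is contained in $\mathcal R_n$. By Lemma \ref{l:fiber}(2), $\eta_3(f_n)$ is the fiber of $\Ta_n$. Thus $\eta_3(f_n)\to\eta_3(f)$.

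Now suppose that $\eta_3(f)$ is central and that $\eta_3(f_n)$ does not converge to it. After passing to a subsequence, we have $f_n\in F_{\lam_n}$ and portraits $\Ta_n\in\crp(\lam_n)$ converging to $\Ta\in\crp(\lam)$, with $\lam_n$ and $\lam$ non-central. We may assume that the $\lam_n$ converge. Their limit is compatible with $\Ta$, so it contains $\lam$.

Take $m\in\lam$ generic for $f$ and $\Ta$. For large $n$, all chords in a fixed neighborhood of the cycle of $m$ are disjoint from $\Ta_n$, and $\lam_n$ has a leaf close to $m$. Pull this leaf back along the cycle. By Lemma \ref{l:por}(2) we obtain leaves of $\lam_n$ that converge to $m$, so $m\in\lam_n$. By the same lemma, each $\ell\in\Gc(m)$ is a leaf of $\lam_n$ for large $n$, and hence a cut of $f_n$. By stability, $\ell$ is a cut of $f$. Thus $f\in F_\lam$, a contradiction.
\end{proof}

\section{Connectedness of the non-central fibers}

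The \emph{escape rate} of a critical point is the value of the Green function at that point. The polynomials with both escape rates at most $r$ form a compact set $\Cc^r$, and these sets decrease to $\Cc_3$ as $r\to0$ \cite{bh88}.

\begin{thm}\label{t:shift}
Let $\Ta$ be a portrait.
\begin{enumerate}
\item \cite{gol,kiw05} For $r>0$ there is a unique $f_{\Ta,r}\in\poly_3$ with both escape rates equal to $r$ such that the two rays of each chord of $\Ta$ end at a common critical point. It depends continuously on $(\Ta,r)$. Every polynomial with both rates equal to $r$ has this form.
\item \cite{kiw05} A nondegenerate rational chord whose orbit avoids the endpoints of $\Ta$ is a cut of $f_{\Ta,r}$ if and only if it is a $\Ta$-leaf.
\item \cite{bfh}, \cite[Theorem 5.3]{kiw05} Let $\Ta$ be strictly preperiodic. There is a unique $h_\Ta\in\poly_3$ with strictly preperiodic critical points for which both chords of $\Ta$ are cuts. Moreover, $f_{\Ta',r}\to h_\Ta$ as $(\Ta',r)\to(\Ta,0)$.
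\end{enumerate}
\end{thm}

In case (3), the rays of $\Ta$ split the Julia set of $h_\Ta$ into three closed parts, each mapped homeomorphically onto the whole Julia set. As $h_\Ta$ is subhyperbolic, all rays land, and long compositions of the three inverse maps have small images. Therefore
\begin{equation}\label{e:mis}
\text{the two rays of any $\Ta$-leaf land together for $h_\Ta$.}
\end{equation}

Let $\Ic(\Ta)$ be the set of limit points of $f_{\Ta',r}$ as $(\Ta',r)\to(\Ta,0)$. This is a variant of Kiwi's impression of $\Ta$. It is a decreasing intersection of continua, hence a continuum in $\Cc_3$. The set of pairs $(\Ta,f)$ with $f\in\Ic(\Ta)$ is compact. For $T\subset\crp$, let $\Ic(T)$ be the union of the sets $\Ic(\Ta)$, $\Ta\in T$. It is compact if $T$ is compact, and connected if $T$ is a path.

Fix a non-central lamination $\lam$ for the rest of this section.

\begin{lem}\label{l:imp}
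Let $f\in\Ic(\Ta)$. Then $f\in F_\lam$ if and only if $\Ta\in\crp(\lam)$.
\end{lem}

\begin{proof}
Let $f_n=f_{\Ta_n,r_n}\to f$ with $\Ta_n\to\Ta$. Take $m\in\lam$ generic for $f$ and $\Ta$, and let $\ell\in\Gc(m)$. By stability, $\ell$ is a cut of $f$ exactly when it is a cut of $f_n$ for large $n$. By Theorem \ref{t:shift}(2), this holds exactly when $\ell$ is a $\Ta$-leaf. Now use the density of $\Gc(m)$ and Lemma \ref{l:fiber}.
\end{proof}

\begin{lem}\label{l:slide}
The set $\Ic(\crp(\lam))$ is connected.
\end{lem}

\begin{proof}
Take a generic leaf $m$. Let $\Ec_0$ be the cycle of its cell, and let $\Ec_k$ be the finite family of cells that $\si^k$ maps into $\Ec_0$. Let $T_k$ be the set of portraits compatible with the edges of these cells. The compact sets $T_k$ decrease to $\crp(\lam)$, so the compact sets $\Ic(T_k)$ decrease to $\Ic(\crp(\lam))$. It suffices to prove that $\Ic(T_k)$ is connected for large $k$.

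A critical chord compatible with $\lam$ has its ends in a cell on which $\si$ is not injective. So for large $k$ no portrait in $T_k$ has an endpoint in $\Ec_0$. A chord of such a portrait with an endpoint in $\Ec_k$ is then strictly preperiodic.

The convex hulls of the cells of $\Ec_k$ cut the disk into \emph{pieces}. Let a point \emph{slide} around a piece as follows: it moves counterclockwise along $\uc$, and on reaching an edge it jumps to the other end of that edge. The family $\Ec_k$ is the full preimage of $\Ec_{k-1}$, and $\si$ preserves circular order on each of its cells. So $\si$ takes sliding for $\Ec_k$ to sliding for $\Ec_{k-1}$, and it acts on the boundary of each piece as a covering. In particular, a critical chord in a piece stays critical when its ends slide.

A piece of degree $\delta$ holds $\delta-1$ disjoint critical chords, and at most $\delta-1$ chords of a portrait. There are thus two possibilities.
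\begin{itemize}
\item[(a)] Two pieces have degree two, and each portrait in $T_k$ has one chord in each.
\item[(b)] One piece has degree three and contains all portraits in $T_k$.
\end{itemize}

We move any portrait in $T_k$ to a prescribed one. First rotate it slightly, if necessary, so that one chord $y$ is strictly preperiodic. No jump is needed for this. In case (a), slide the other chord $c$ to a prescribed strictly preperiodic position, and then do the same with $y$. In case (b), slide $c$ until it touches $y$, and then slide both chords together to a prescribed position.

The motion stays in $T_k$ and is continuous except for finitely many jumps. At a jump from $\Ta$ to $\Ta'$, both portraits are strictly preperiodic, and the endpoints move along edges of $\Ec_k$. These edges are $\Ta$-leaves. By \eqref{e:mis}, both chords of $\Ta'$ are cuts of $h_\Ta$. So $\Ic(\Ta')=\Ic(\Ta)$ by Theorem \ref{t:shift}(3). Hence $\Ic(T_k)$ is connected.
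\end{proof}

\begin{lem}\label{l:max}
Every nonempty open and closed subset $F'$ of $F_\lam$ meets $\Ic(\crp)$.
\end{lem}

\begin{proof}
The set $F_\lam$ is compact by Theorem \ref{t:cont}. Fix $f_0\in F'$ and a leaf $m$ generic for $f_0$. By Lemma \ref{l:rep} and stability, for all $f$ in a neighborhood of $F_\lam$ in $\poly_3$ the rays of $m$ land at a repelling point $z(f)$ that is holomorphic in $f$. Choose an open set $N\supset F'$, relatively compact in this neighborhood, with $\ol N\cap F_\lam=F'$.

Let $Z_k$ be the set of $f\in\ol N\cap\Cc_3$ for which all leaves of $\lam$ that reach $m$ in at most $k$ steps are cuts. By Lemma \ref{l:lift}, the landing points of the rays involved are continuous on $\ol N\cap\Cc_3$. So the sets $Z_k$ are compact, and by Lemma \ref{l:fiber} they decrease to $F'$. It suffices to show that $Z_k$ meets the compact set $\Ic(\crp)$ whenever $k$ is so large that $Z_k\subset N$.

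Consider the following functions near $\ol N\subset\poly_3=\mathbb C^2$:
$$
Q(f)=\prod_{f'(\omega)=0}\ \prod_{j=1}^k\bigl(f^j(\omega)-z(f)\bigr),
\qquad u(f)=\log|Q(f)|+\|f\|^2 ,
$$
where critical points are counted with multiplicity. The function $Q$ is holomorphic, and $Q(f_0)\ne0$. If $f\in Z_k$ and $Q(f)\ne0$, then all the angles involved are stable for $f$. So $Z_k$ is a neighborhood in $\Cc_3$ of the compact set $K=\{f\in Z_k: u(f)\ge u(f_0)\}$. Choose an open set $V\supset K$ with $\ol V\subset N$ and $\ol V\cap\Cc_3\subset Z_k$. Then $u<u(f_0)$ on $\bd(V)\cap\Cc_3$, and hence on $\bd(V)\cap\Cc^r$ for small $r>0$. The maximum of $u$ on $\ol V\cap\Cc^r$ is therefore attained at a point $f_r\in V$.

We claim that both escape rates of $f_r$ equal $r$. If both are smaller, then $f_r$ is interior to $\Cc^r$. If exactly one equals $r$, then near $f_r$ this rate is the real part of a holomorphic function, and the level set of that function through $f_r$ lies in $\Cc^r$. In both cases $\Cc^r$ contains a nonconstant holomorphic disk through $f_r$. But $u$ is strictly plurisubharmonic near $f_r$, so it has no local maximum on such a disk. This proves the claim.

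Thus $f_r=f_{\Ta_r,r}$ for some portrait $\Ta_r$. Any limit point of $f_r$ as $r\to0$ lies in $Z_k\cap\Ic(\crp)$.
\end{proof}

\begin{thm}\label{t:conn}
The set $F_\lam$ is connected.
\end{thm}

\begin{proof}
By Lemma \ref{l:imp}, $F_\lam\cap\Ic(\crp)=\Ic(\crp(\lam))$. This set is connected by Lemma \ref{l:slide}. By Lemma \ref{l:max}, it meets every nonempty open and closed subset of $F_\lam$.
\end{proof}

\section{Main Theorem}\label{s:main}

It remains to identify the central fiber. Let $\nn$ be the union of the T-classes that contain a polynomial with a neutral fixed point.

We use the polynomials $\lambda z+bz^2+z^3$ with $\lambda=e^{2\pi i/q}$; a translation puts them in $\poly_3$. One critical point always lies in an immediate basin of $0$. Where the other one escapes, the B\"ottcher coordinate of its co-critical point is a proper holomorphic function of $b$ onto the exterior of the unit disk \cite{buh}. So for every critical chord $c$ and every $r>0$ there is a polynomial of this form in which the two rays of $c$ end at a critical point of escape rate $r$.

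The next lemma is classical when the parabolic point of the limit is nondegenerate. We need it in the degenerate case as well.

\begin{lem}\label{l:par}
Let $g_n(z)=\lambda z+b_nz^2+z^3$ converge to a polynomial $g$ with connected Julia set. Suppose that each $g_n$ has an escaping critical point and that its rays of period $q$ are smooth. Then, along a subsequence, there is an angle $\theta$ of period $q$ such that the rays $R_{g_n}(\theta)$ land at $0$ and tend uniformly to $R_g(\theta)$.
\end{lem}

\begin{proof}
Remove finitely many non-resonant terms by a local change of coordinate that is holomorphic in the parameter. The inverse branch of $g_n^q$ at $0$ becomes
$$
h_n(z)=z\bigl(1+\alpha_nz^q+\beta_nz^{2q}+O(z^{3q})\bigr),
$$
uniformly in $n$. In the variable $u=z^{-q}$ it reads
$$
u\mapsto u+a_n+\frac{a_n'}{u}+O(|u|^{-2}),\qquad
a_n=-q\alpha_n,\quad a_n'=-q\beta_n+\tbinom{q+1}{2}\alpha_n^2 .
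$$
The limits $a,a'$ of these coefficients do not both vanish, because $g$ has at most two cycles of petals. After rescaling $z$, either $a=1$, or $a=0$ and $a'=1$. In the second case we may still replace $u$ by $-u$, and so assume that $\re a_n\ge0$ along a subsequence.

In the second case, if $a_n\ne0$, then $h_n$ has a fixed point with $z^q\sim-\alpha_n/\beta_n$. Its multiplier is
$$
1+q\,\frac{\alpha_n^2}{\beta_n}\,(1+o(1))=1-a_n^2(1+o(1)).
$$
Neither critical point of $g_n$ is available for an attracting cycle, so this multiplier has modulus at most $1$. Hence $|\arg a_n|\le\pi/3$ for large $n$.

Let $W=\{|\arg u|\le\pi/3,\ \re u\ge R\}$, with $R$ and $n$ large. On $W$ the map is $u\mapsto u+1+\varepsilon$ in the first case, and $u\mapsto u+(1+\varepsilon)/u+a_n$ in the second, where $\varepsilon$ is uniformly small. Near the two sides of the sector, the small vector $(1+\varepsilon)/u$ points inward. The vectors $1+\varepsilon$ and $a_n$ lie in the convex cone $|\arg u|\le\pi/3$. So in both cases $W$ is mapped into itself, and $\re u$ increases by at least $1/(6\re u)$. Hence the iterates of $h_n$ tend to $0$ on a sector $W'$ corresponding to $W$, uniformly in $n$.

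By Theorem \ref{t:rays}(1), a ray $R_g(\theta)$ of period $q$ lands at $0$ along the axis of $W'$. So one of its fundamental segments, between potentials $t$ and $3^qt$, lies in the interior of $W'$. For large $n$ the same holds for $R_{g_n}(\theta)$. The tail of this ray consists of the $h_n$-iterates of that segment, and the lemma follows.
\end{proof}

\begin{lem}\label{l:basic}
If $\Qc$ is basic, then $P_\Qc\in\nn$.
\end{lem}

\begin{proof}
Let $U$ be an invariant gap of $\Qc$ of degree two, and let $M$ be its major. If $M$ is critical, put $c=M$. Otherwise the hole behind $M$ is longer than $1/3$, so any portrait of $\Qc$ has a chord $c$ behind $M$. In both cases $c$ is compatible with $\Qc$, and $I(c)$ is disjoint from $U$. Choose $q\ge3$ larger than the period of any cycle in the orbits of the endpoints of $c$ and $M$.

Take $g_n(z)=\lambda z+b_nz^2+z^3$ in which the rays of $c$ end at a critical point of escape rate $1/n$. A subsequence converges to a polynomial $g$ with connected Julia set. Let $B$ be the cycle of the angle given by Lemma \ref{l:par}. All rays with angles in the grand orbit of $B$ are smooth for $g_n$. Group these angles into \emph{polygons} according to their landing points.

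No critical point of $g_n$ is ever mapped to $0$. So $B$ is a polygon, and each polygon has three preimage polygons, mapped onto it bijectively and in an order preserving way. Along a diagonal subsequence, the polygons that reach $B$ in any given number of steps are eventually independent of $n$. The edges of the limiting polygons form a prelamination compatible with $c$. Its closure $\Bc$ is tame by Lemma \ref{l:proper}. By Lemma \ref{l:lift}, the edges are cuts of $g$. By Theorem \ref{t:bco}(3), $g$ tunes $P_\Bc$, so $P_\Bc\in\nn$. In view of Lemma \ref{l:real}, it remains to check that $\Bc$ is compatible with $\Qc$.

The rays of $c$ divide the plane of $g_n$ into two parts. The map has degree one on the part facing $I(c)$, and degree two on the other. The latter contains the second critical point $\omega$ and the closure of its Fatou domain $\Omega$, so it contains $0$. Join $g_n(\omega)$ to $0$ by an arc in $g_n(\Omega)$. This arc lifts to an arc in $\Omega$ that joins $0$ to a second preimage of $0$. Let $B'$ be the polygon of that preimage. Then $B\cup B'$ avoids $I(c)$ and lies in a single hole of every other polygon.

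After collapsing $\ol{I(c)}$, the map $\si$ is a double covering whose deck involution interchanges $B$ and $B'$. Let $x$ be an end of the hole of $B$ that contains $B'$. Its partner $x'$ is an end of the hole of $B'$ that contains $B$. So the critical chord $y=\ol{xx'}$ is compatible with $\Bc$. By Lemma \ref{l:pi}(1),(2) and the choice of $q$, we have $B\cup B'\subset\Pi'(c)\subset U$. Thus $\{c,y\}$ is a portrait of both $\Bc$ and $\Qc$.

If the two laminations were not compatible, an edge of a polygon would cross a leaf of $\Gc(M)$. The endpoints of these two chords lie in different grand orbits, so by Lemma \ref{l:por}(1) all their images would cross. Eventually an edge of $B$ would cross an edge of $U$, contrary to $B\subset U$.
\end{proof}

\begin{thm}\label{t:central}
The preimage of the central fiber under $\eta_3$ equals both $\ff_3$ and $\nn$.
\end{thm}

\begin{proof}
Clearly $\nn\subset\ff_3$. By Lemma \ref{l:rep}, $\ff_3$ lies in the preimage. Let $\eta_3(f)$ be central; we show that $f\in\nn$.

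The polynomial $z^3+2/(3\sqrt3)$ has a parabolic fixed point with a completely invariant immediate basin. Its Julia set is locally connected \cite{dh} and so is a Jordan curve. Hence the trivial T-class lies in $\nn$. We may thus assume that $\sim_f$ is nontrivial and that $f$ has no neutral fixed point.

Let $\lam\subset\lam_f$ be minimal. It is proper. It suffices to show that $P_\lam$ exists and lies in $\nn$, since $f$ then tunes it. The following cases are exhaustive.

\smallskip
(1) \emph{$\lam$ has no periodic leaf.} We show that $\lam$ is basic, so that Lemma \ref{l:basic} applies. If $f$ has an attracting fixed point, this follows from Theorem \ref{t:bco}(4). Otherwise $f$ has three repelling fixed points and only two fixed rays, so at least two rays land at one of these points. No leaf of $\lam$ separates their angles or ends at one of them. Hence these angles are vertices of an invariant gap $U$.

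The periodic points of $\bd(U)$ do not lie on edges, so they are repelling from both sides. A weakly increasing circle map of degree one cannot have a finite nonempty set of fixed points that are all repelling. Applying this to a power of $\si$, we see that $U$ has degree two.

\smallskip
(2) \emph{$\lam$ is discrete and has a periodic leaf.} Then $\lam$ is tame. Let $\Ta$ be the weak portrait given by Lemma \ref{l:discrete}. Write the avoided short arc as $I(z)$, where $z$ is a strictly preperiodic critical chord. Each chord of $\Ta$ equals $z$ or has its ends in $\Pi(z)=\Pi'(z)$. So Lemma \ref{l:pi}(3) gives a basic lamination $\Qc$ compatible with $\Ta$. By \eqref{e:mis}, $h_\Ta$ tunes both $P_\lam$ and $P_\Qc$. Hence $P_\lam\in\nn$. Note that $f$ played no role in this case.

\smallskip
(3) \emph{$\lam$ is perfect and has a weak portrait $\Ta$.} The chord of the avoided short arc is a $\Ta$-leaf, so it is compatible with $\lam$ by Lemma \ref{l:perf}(2). We may therefore assume that $\Ta=\{c,y\}$ with the ends $y_1,y_2$ of $y$ in $\Pi(c)$.

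We may even assume that they lie in $\Pi'(c)$. Otherwise, by Lemma \ref{l:pi}(1), the ends of $c$ lie in $\Pi(c)$. Then $I(c)$ is a hole of $\Pi(c)$, and $\si$ maps every other hole onto a hole. So the edges of $\Pi(c)$ are $\Ta$-leaves, and no leaf of $\lam$ crosses them. The points $y_1,y_2$ lie in two fibers $H_1,H_2$ of $\psi$ with the same image, where $\psi$ is as in the proof of Lemma \ref{l:pi}. The initial points $y_1',y_2'\in\Pi'(c)$ of these arcs span a critical chord $y'$. If a leaf crossed $y'$, we could choose it with no end in the countable set $\Pi(c)\cap(H_1\cup H_2)$. It would separate $y_i$ from $y_i'$ for some $i$, and hence cross an edge of $\Pi(c)$. So we can replace $y$ by $y'$.

Now the basic lamination of Lemma \ref{l:pi}(3) is compatible with $\Ta$. By Lemma \ref{l:perf}(2) it is compatible with $\lam$. Lemmas \ref{l:real} and \ref{l:basic} give $P_\lam\in\nn$.

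\smallskip
(4) \emph{$\lam$ is perfect and all its portraits are strong.} These portraits are central, so one of them has a friend outside $\crp(\lam)$. Thus some minimal $\lam'\ne\lam$ shares a strong portrait with $\lam$. By Lemma \ref{l:unique}, $\lam'$ is tame and discrete and has a periodic leaf. So $P_{\lam'}\in\nn$ by case (2). By Lemma \ref{l:perf}(2), $\lam'$ is compatible with $\lam$, and Lemma \ref{l:real} gives $P_\lam\in\nn$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorems \ref{t:part} and \ref{t:cont}, $X_3$ is upper semicontinuous and $\eta_3$ is continuous. By Theorem \ref{t:central}, the preimage of the central fiber is $\ff_3=\nn$. It contains $z\mapsto z^3$, and it contains polynomials with nontrivial relation, such as $P_\Qc$ for basic $\Qc$. This proves (2).

By Lemma \ref{l:fiber}, every other fiber $F_\lam$ is a T-class and consists of the polynomials that tune $P_\lam$. Hence its minimal polynomials $P$ are those for which $\sim_P$ equals $\approx_\lam$, and for them $\Fc_P=F_\lam$. By the definition of $\eta_3$, we have $\crp(\lam_f)\subset\eta_3(f)$ whenever $\sim_f$ is nontrivial. This proves (1).

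Claim (3) is Theorem \ref{t:conn}. Finally, a map is T-stable exactly when it is constant on $\ff_3$ and on each of the remaining T-classes. These sets are the fibers of $\eta_3$, which proves (4).
\end{proof}

\end{document}
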